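\documentclass[envcountsame,runningheads]{llncs}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{proof}

\renewcommand{\qed}{\hfill\ensuremath{\dashv}}

\newcommand{\Kt}{\mathsf{Kt}}
\newcommand{\KB}{\mathsf{KB}}
\newcommand{\LNS}{\mathsf{LNS}}
\newcommand{\EW}{\mathsf{EW}}
\newcommand{\sa}{\Rightarrow}
\newcommand{\wbx}{\Box}
\newcommand{\bbx}{\blacksquare}
\newcommand{\fwd}{\nearrow}
\newcommand{\bwd}{\swarrow}
\newcommand{\ext}[1]{\mathbin{/_{\!#1}}}
\newcommand{\last}{\ell}
\newcommand{\sub}{\sqsubseteq}

\title{Short proofs of completeness and syntactic cut-elimination for
  tense logic in linear nested sequents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Short proofs for tense logic in linear nested sequents}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
  We give short, self-contained proofs that the linear nested sequent
  calculus of Gor\'e and Lellmann for the tense logic $\Kt$ is cut-free
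  complete, supports terminating proof-search with counter-models, and
  has syntactic cut-elimination. The counter-model consists of the
  maximal failed sequents of the search, so no pruning and no induction
  on restarts is required. Cut is eliminated by induction on the cut
  formula, using one erasure lemma twice. The same proofs cover the
  modal logic $\KB$.
\end{abstract}

\section{Introduction}

In tense logic, information travels along the accessibility relation in
both directions. Nested sequent calculi cope with this by keeping a
whole tree of worlds in every sequent~\cite{Kashima,GPT,Bruennler}.
Linear nested sequents~\cite{Masini,Lellmann} keep only one branch.
Gor\'e and Lellmann~\cite{GL} proved that one branch is enough for the
basic tense logic $\Kt$: their calculus $\LNS_\Kt$ is cut-free complete,
allows terminating backward proof-search, and has syntactic
cut-elimination.

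The difficulty lies in the ``restart'' rules, which pass a formula back
to the previous component and throw the current one away. In~\cite{GL},
a counter-model is found by pruning the search space, gluing together
what remains, and an induction on the number of restarts.
Cut-elimination rests on four statements, proved simultaneously by a
lexicographic induction on the cut formula and the sum of the depths of
two derivations. To obtain completeness from it, one also needs
admissibility of necessitation, which is proved using a multiset
ordering. D'Abrera, Dawson and Gor\'e~\cite{DDG} verified cut-elimination
in Coq on the basis of these proofs. We know of no simpler treatment of
$\LNS_\Kt$. Recent work gives an algebraic completeness proof for
Kashima's calculus~\cite{FSP} and extracts counter-models from
backtracking search in intuitionistic tense logics~\cite{Lyon}, but in
both cases the sequents are trees.

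Here, we prove the results of~\cite{GL} without analysing the history of
a search or measuring derivations. For completeness, we take as worlds
those failed sequents all of whose prefixes are maximal among the failed
sequents. No restart can add anything to such a sequent, and the truth
lemma follows at once. For cut-elimination, we show that a formula can be
erased from a derivation as soon as it can be erased from the inferences
where it is principal. This one lemma covers all permutations of cut,
leaving an atomic case and three principal reductions.

The general techniques have a long history. Maximal unprovable sequents
are a standard tool in the tradition of Sch\"utte~\cite{Schuette}; see
Lahav and Avron~\cite{LA} for a general account. Tracing a formula to
its principal occurrences is familiar from Belnap~\cite{Belnap} and
Buss~\cite{Buss}, and cut-elimination by nested structural inductions
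from Pfenning~\cite{Pfenning}. From~\cite{GL} we take the calculus, the
search strategy, the intuition that only components surviving all
restarts matter, the asymmetric form of cut, and the principal
reductions. Our contribution is the prefix-wise maximality argument and
the organisation of cut-elimination around a single lemma. No result of
these papers is assumed.

Below we recall the calculus, prove completeness
(Thm.~\ref{thm:complete}) and, independently, cut-elimination
(Thm.~\ref{thm:cut}), and finally transfer both to $\KB$.

\section{Preliminaries}

\emph{Formulae} are generated from atoms $p$ by
\[
  A := p \mid \bot \mid A \to A \mid \wbx A \mid \bbx A\;.
\]
The other connectives, including the two diamonds, are abbreviations.
The \emph{degree} of a formula is its maximal nesting of boxes.

To treat both boxes at once, we let $d$ range over the two
\emph{directions} $\fwd$ and $\bwd$, write $\bar d$ for the opposite of
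$d$, and put $[\fwd] = \wbx$ and $[\bwd] = \bbx$. A \emph{model} has a
non-empty set of worlds, a valuation, and relations $R_d$ with
$R_{\bar d} = R_d^{-1}$. Forcing is classical for $\bot$ and $\to$, and
$w \Vdash [d]A$ iff $v \Vdash A$ for all $v$ with $w R_d v$. The logic
$\Kt$ consists of the formulae forced at all worlds of all models.

\section{The Linear Nested Sequent Calculus for $\Kt$}

\begin{figure}[t]
  \hrule\smallskip
  \[
    \begin{array}{c@{\qquad}l}
      \vcenter{\infer[(id)]{S}{}}
      & p^L, p^R \in \last(S) \\[2.2ex]
      \vcenter{\infer[\bot_L]{S}{}}
      & \bot^L \in \last(S) \\[2.2ex]
      \vcenter{\infer[\EW]{S \ext{d} C}{S}}
      & \\[2.8ex]
      \vcenter{\infer[\to_R]{S}{S + A^L + B^R}}
      & (A \to B)^R \in \last(S) \\[2.8ex]
      \vcenter{\infer[\to_L]{S}{S + B^L & S + A^R}}
      & (A \to B)^L \in \last(S) \\[2.8ex]
      \vcenter{\infer[{[d]_L^1}]{S \ext{d} C}{(S \ext{d} C) + A^L}}
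      & ([d]A)^L \in \last(S) \\[2.8ex]
      \vcenter{\infer[{[d]_L^2}]{S \ext{\bar d} C}{S + A^L}}
      & ([d]A)^L \in C \\[2.8ex]
      \vcenter{\infer[{[d]_R^1}]{S \ext{\bar d} C}
        {(S + A^R) \ext{\bar d} C & S \ext{\bar d} C \ext{d} \{A^R\}}}
      & ([d]A)^R \in C \\[2.8ex]
      \vcenter{\infer[{[d]_R^2}]{S}{S \ext{d} \{A^R\}}}
      & \begin{array}{@{}l}
          ([d]A)^R \in \last(S), \\
          S \text{ not of the form } T \ext{\bar d} C
        \end{array}
    \end{array}
  \]
  \hrule
  \caption{The calculus $\LNS_\Kt$ of~\cite{GL}, with side-conditions on
    the right}
  \label{fig:rules}
\end{figure}

\begin{definition}
  A \emph{signed formula} is an expression $A^L$ or $A^R$. A
  \emph{component} is a finite multiset of signed formulae. A
  \emph{(linear nested) sequent} is an expression
  \[
    S = C_1 \ext{d_1} C_2 \ext{d_2} \cdots \ext{d_{n-1}} C_n
  \]
  with $n \geq 1$ components. Its \emph{length} is $n$, its \emph{shape}
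  is $d_1 \dots d_{n-1}$, and $\last(S) = C_n$. Its \emph{prefixes} are
  the sequents formed by its first $j$ components, for
  $1 \leq j \leq n$. The prefix of length $n-1$, if there is one, is its
  \emph{parent}. We write $S + x$ for $S$ with the signed formula $x$
  added to the last component.
\end{definition}

In examples we use the two-sided notation of~\cite{GL}. There a
component is $\Gamma \sa \Delta$, where $\Gamma$ and $\Delta$ list the
formulae signed $L$ and $R$, an empty side is $\epsilon$, and
$S \ext{d} C$ is written $S \mathbin{d} C$. Up to this change of
notation, Fig.~\ref{fig:rules} is exactly the calculus $\LNS_\Kt$. The
signed formulae named in a side-condition are \emph{principal}, in the
component indicated. The rules $[d]_L^2$ are the \emph{restart rules},
and $[d]_R^1$, $[d]_R^2$ are the \emph{box-right rules}. We write
$\vdash S$ if $S$ is derivable. There is no cut rule.

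\begin{definition}
  A \emph{falsifying path} for $S$ as above is a sequence of worlds
  $w_1 R_{d_1} w_2 \cdots R_{d_{n-1}} w_n$ in a model such that
  $w_i \Vdash A$ for all $A^L \in C_i$ and $w_i \nVdash A$ for all
  $A^R \in C_i$. A sequent is \emph{valid} if it has no falsifying path.
\end{definition}

This just unfolds validity of the formula translation used
in~\cite{GL}. In particular, $\epsilon \sa A$ is valid iff $A \in \Kt$.

\begin{theorem}[Soundness]\label{thm:sound}
  Every derivable sequent is valid.
\end{theorem}

\begin{proof}
  The conclusions of $(id)$ and $\bot_L$ have no falsifying path. For
  the other rules, we turn a falsifying path $w_1, \dots, w_n$ for the
  conclusion into one for some premiss. For $\to_R$, $\to_L$ and
  $[d]_L^1$, keep the path. For $\EW$ and $[d]_L^2$, drop $w_n$; in the
  latter case $w_n R_d w_{n-1}$ and $w_n \Vdash [d]A$ give
  $w_{n-1} \Vdash A$. For a box-right rule, append a world $v$ with
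  $w_n R_d v$ and $v \nVdash A$, which falsifies the premiss ending in
  $\{A^R\}$. \qed
\end{proof}

Write $S \sub T$ if $T$ has a prefix of the same shape as $S$, and every
signed formula in a component of $S$ occurs in the corresponding
component of $T$. The next lemma combines weakening and contraction.

\begin{lemma}[Monotonicity]\label{lem:mono}
  If $\vdash S$ and $S \sub T$, then $\vdash T$.
\end{lemma}

\begin{proof}
  By $\EW$, it suffices to treat $S$ and $T$ of equal shape. We use
  induction on the derivation of $S$. Side-conditions depend only on the
  shape and on the presence of certain formulae, so the last rule also
  applies to $T$, with the same principal formulae. Each old premiss $P$
  and the corresponding new premiss $P'$ have equal shape and satisfy
  $P \sub P'$. Hence $\vdash P'$ by the induction hypothesis. \qed
\end{proof}

Thus repetitions within a component do not affect derivability, and from
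now on we read components as sets. Two examples show what can be
expected of the calculus.

\begin{example}\label{ex:long}
  The sequent $\epsilon \sa p \land q \bwd \wbx p, \wbx q \sa \epsilon$
  is valid. It can only be inferred by $\EW$ or by a restart with one of
  $p$ and $q$, and all three premisses are invalid. So it is not
  derivable. Completeness must therefore be understood for end-sequents
  with one component, as in the counter-model lemmata of~\cite{GL}.
  Cut-elimination concerns sequents of every length, and so needs its
  own proof.
\end{example}

\begin{example}\label{ex:ew}
  The valid sequent $\epsilon \sa \bbx\wbx(p \to p)$ has no derivation
  without $\EW$. Only $\bbx_R^2$ applies to it, with a premiss of the
  form $\epsilon \sa \Delta \bwd \epsilon \sa \wbx(p \to p)$. Apart from
  $\EW$, only $\wbx_R^1$ applies to sequents of this form, and its left
  premiss has this form again. The search in~\cite{GL} is described
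  without $\EW$; we shall insert one application above each such left
  premiss.
\end{example}

\section{Completeness via maximal failed sequents}\label{sec:search}

A \emph{step} for $S$ is an instance of a rule other than $\EW$ with
conclusion $S$, with one modification: the left premiss
$(T + A^R) \ext{\bar d} C$ of $[d]_R^1$ is replaced by $T + A^R$, from
which it follows by $\EW$. To \emph{enlarge} a sequent is to add signed
formulae to its last component. Every premiss of a step for $S$ is of one
of three kinds:
\begin{description}
\item[\rm (a)] an enlargement of $S$, for $\to_R$, $\to_L$ and $[d]_L^1$;
\item[\rm (b)] an enlargement of the parent of $S$, for $[d]_L^2$ and
  the left premiss of $[d]_R^1$;
\item[\rm (c)] a sequent $S \ext{d} \{A^R\}$, for the box-right rules.
\end{description}
A step is \emph{productive} if all its premisses of kinds (a) and (b)
are proper enlargements. In particular, $(id)$ and $\bot_L$ are
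productive. \emph{Backward proof-search} on $S$ is the following
recursive procedure.
\begin{enumerate}
\item If $S$ has a productive step that is not a box-right step, choose
  one and search on its premisses. Succeed if all these calls succeed,
  and fail otherwise.
\item Otherwise, try the productive box-right steps in turn. Succeed as
  soon as the calls on all premisses of one of them succeed. Fail if
  this happens for none.
\end{enumerate}
The choice in clause~1 is arbitrary and is never undone, so the priority
order of~\cite{GL} is a special case. A successful call on $S$ yields a
derivation of $S$.

For the rest of this section, fix an end-sequent $E$ with one component.

\begin{theorem}[Termination]\label{thm:term}
  The search on $E$ makes finitely many calls.
\end{theorem}

\begin{proof}
  Let $m$ bound the degrees of the formulae in $E$. In every sequent
  reached, the $i$-th component contains only signed subformulae of $E$
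  of degree at most $m+1-i$, and the length is at most $m+1$. Indeed, a
  step passes a formula to a later component only by moving it one place
  and removing a box, and a new component is created only in this way.
  So only finitely many sequents can be reached.

  Assign to a sequent the tuple $(|C_1|, \dots, |C_n|)$ of the sizes of
  its components. Order tuples lexicographically, with a proper initial
  segment counting as smaller. In each of the cases (a), (b) and (c), a
  premiss of a productive step has a larger tuple than the conclusion.
  Hence the tree of calls has finite depth, and it is finitely
  branching. \qed
\end{proof}

Suppose now that the search on $E$ fails. Let $U$ be the finite set of
sequents on which some call failed during this search.

\begin{definition}
  A sequent is \emph{maximal} if it lies in $U$ and none of its proper
  enlargements does. A \emph{world} is a sequent all of whose prefixes
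  are maximal. For worlds $S$ and $T$, put
  \[
    S \mathrel{R_d} T \quad\text{iff}\quad
    T = S \ext{d} C \;\text{ or }\; S = T \ext{\bar d} C
    \;\text{ for some } C\;,
  \]
  and let $p$ be true at $S$ iff $p^L \in \last(S)$.
\end{definition}

Since $U$ is finite, each of its members has a maximal enlargement,
possibly itself. In particular, $E$ enlarges to a world. Also
$R_{\bar d} = R_d^{-1}$, so we have defined a finite model.

\begin{lemma}[Truth lemma]\label{lem:truth}
  Let $S$ be a world. If $A^L \in \last(S)$ then $S \Vdash A$, and if
  $A^R \in \last(S)$ then $S \nVdash A$.
\end{lemma}

\begin{proof}
  A world and its parent are both maximal. Hence:
  \begin{quote}
    $(*)$ If a productive step for a world has a premiss in $U$, then
    that premiss is of kind (c).
  \end{quote}
  A call that fails in clause~1 has a failed premiss of kind (a) or (b).
  So a failed call on a world must use clause~2. Thus \emph{a world has
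    no productive steps other than box-right steps, and each of those has
    a premiss in $U$.} We now use induction on $A$, for all worlds at
  once.

  If $A$ is an atom or $\bot$, the claim holds because neither $(id)$
  nor $\bot_L$ applies to $S$.

  Let $A = A_1 \to A_2$. If $A^L \in \last(S)$, then $A_2^L$ or $A_1^R$
  is in $\last(S)$, as the step $\to_L$ is not productive. If
  $A^R \in \last(S)$, then both $A_1^L$ and $A_2^R$ are in $\last(S)$,
  as $\to_R$ is not productive. The induction hypothesis gives the claim.

  Let $A = [d]B$ with $A^L \in \last(S)$, and let $S \mathrel{R_d} T$.
  If $T = S \ext{d} C$, then the step $[d]_L^1$ for the world $T$ is not
  productive. If $S = T \ext{\bar d} C$, then the step $[d]_L^2$ for the
  world $S$ is not productive. In both cases $B^L \in \last(T)$, so
  $T \Vdash B$. Hence $S \Vdash A$.

  Finally, let $A = [d]B$ with $A^R \in \last(S)$, and consider the
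  box-right step for this formula. If it is not productive, then
  $S = T \ext{\bar d} C$ for a world $T$ with $B^R \in \last(T)$. If it
  is productive, then $S \ext{d} \{B^R\} \in U$ by $(*)$, and we let $T$
  be a maximal enlargement of this sequent. The proper prefixes of this
  $T$ are the prefixes of $S$, so $T$ is a world. In both cases
  $S \mathrel{R_d} T$ and $T \nVdash B$. Hence $S \nVdash A$. \qed
\end{proof}

\begin{theorem}[Cut-free completeness]\label{thm:complete}
  Backward proof-search on a sequent with one component returns a
  derivation in $\LNS_\Kt$ or yields a finite counter-model. In
  particular, $A \in \Kt$ iff $\vdash \epsilon \sa A$.
\end{theorem}

\begin{proof}
  The search terminates by Thm.~\ref{thm:term}. If it fails on $E$, then
  $E$ enlarges to a world, and this world falsifies $E$ by
  Lem.~\ref{lem:truth}. For the last claim, combine this with
  Thm.~\ref{thm:sound}. \qed
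\end{proof}

\begin{corollary}[Admissibility of necessitation]
  If $\vdash \epsilon \sa A$, then $\vdash \epsilon \sa [d]A$ for both
  directions $d$.
\end{corollary}

\begin{proof}
  If $A \in \Kt$ then $[d]A \in \Kt$. Apply Thm.~\ref{thm:complete}. \qed
\end{proof}

Unlike the proof in~\cite{GL}, this argument is semantic, although the
search does compute the required derivation. Necessitation is not used
anywhere else in our proofs.

The variant $\LNS_\Kt^*$ of~\cite{GL} omits the left premiss of
$[d]_R^1$. It is sound, since the proof of Thm.~\ref{thm:sound} never
used that premiss. It is complete, since we may delete the subderivations
of those premisses.

\begin{example}
  Let $\Delta = \wbx p, \bbx(\wbx r \to q)$ and
  $E = (\epsilon \sa \Delta)$. The search tries both boxes, and the
  second leads to a restart from $r \sa \Delta$, where both are tried
  again. All calls fail. The worlds are
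  \[
    r \sa \Delta\;, \qquad
    r \sa \Delta \fwd \epsilon \sa p\;, \qquad
    r \sa \Delta \bwd \wbx r \sa \wbx r \to q, q\;.
  \]
  The sequents visited before the restart are not worlds, simply because
  their prefix $\epsilon \sa \Delta$ is not maximal.
\end{example}

\section{Cut elimination via erasure}\label{sec:cut}

This section is purely syntactic and uses only Lem.~\ref{lem:mono}. Let
$T +_k x$ be $T$ with the signed formula $x$ added to its $k$-th
component. If $T$ has fewer than $k$ components, put $T +_k x = T$.

Read upwards, every rule forms its premisses by adding formulae,
appending a component, or deleting the last component. Consider a rule
instance with conclusion $T +_k x$, where $T$ has length at least $k$.
Each of its premisses equals $P +_k x$, where $P$ results from performing
the same operations on $T$. We call these sequents $P$ the \emph{erased
  premisses}. We call the instance \emph{critical} if $x$ is principal
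in the $k$-th component. If it is not critical, then the same rule
infers $T$ from the erased premisses.

\begin{definition}
  Let $S$ have length $k$. A signed formula $x$ is \emph{erasable over
    $S$} if $\vdash T$ holds whenever $S \sub T$ and $T +_k x$ is the
  conclusion of a critical instance whose erased premisses are all
  derivable.
\end{definition}

\begin{lemma}[Erasure]\label{lem:erase}
  Let $S$ have length $k$ and let $x$ be erasable over $S$. If
  $S \sub T$ and $\vdash T +_k x$, then $\vdash T$.
\end{lemma}

\begin{proof}
  We use induction on the derivation of $T +_k x$, for all $T$ at once.
  Let $P$ be an erased premiss of the last inference. If $P$ has fewer
  than $k$ components, then it is an actual premiss and so is derivable.
  Otherwise it retains everything in the first $k$ components of $T$.
  Then $S \sub P$, and $\vdash P$ by the induction hypothesis. So all
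  erased premisses are derivable. Now $\vdash T$ follows by erasability
  if the inference is critical, and by the same rule if it is not. \qed
\end{proof}

\begin{lemma}\label{lem:cut}
  Let $S$ have length $k$ and let $S \sub T$. If $\vdash S + A^L$ and
  $\vdash T +_k A^R$, then $\vdash T$.
\end{lemma}

\begin{proof}
  We use induction on $A$, for all $S$, $T$ and $k$. By
  Lem.~\ref{lem:erase}, it suffices to show that $A^R$ is erasable over
  $S$. So let $S \sub S'$, and let $\rho$ be a critical instance with
  conclusion $S' +_k A^R$ and derivable erased premisses. We must show
  $\vdash S'$.

  Principal formulae signed $R$ always lie in the last component. Hence
  $S'$ has length $k$, and $\vdash S' + A^L$ by monotonicity. No rule
  has $\bot^R$ as a principal formula. If $A$ is an atom, then $\rho$ is
  $(id)$, so $A^L \in \last(S')$ and $S' = S' + A^L$ is derivable.

  Otherwise, by Lem.~\ref{lem:erase} again, it suffices to show that
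  $A^L$ is erasable over $S'$. So let $S' \sub Q$, and let $\lambda$ be
  a critical instance with conclusion $Q +_k A^L$ and derivable erased
  premisses. We must show $\vdash Q$, and there are three cases.

  \paragraph{Case: $A = A_1 \to A_2$ and $\lambda$ is $\to_L$.}
  Here $Q$ has length $k$, and $\lambda$ gives $\vdash Q + A_2^L$ and
  $\vdash Q + A_1^R$. From $\rho$ we have $\vdash S' + A_1^L + A_2^R$.
  By monotonicity, both $Q + A_1^L + A_2^L$ and $Q + A_1^L + A_2^R$ are
  derivable. The induction hypothesis for $A_2$ gives
  $\vdash Q + A_1^L$, and that for $A_1$ then gives $\vdash Q$.

  \paragraph{Case: $A = [d]B$ and $\lambda$ is $[d]_L^1$.}
  Here $Q = Q_0 \ext{d} C$ with $Q_0$ of length $k$, and $\lambda$ gives
  $\vdash Q + B^L$. Whichever box-right rule $\rho$ is, it gives
  $\vdash S' \ext{d} \{B^R\}$. Since $S' \sub Q_0$, monotonicity yields
  $\vdash Q + B^R$. The induction hypothesis for $B$ gives $\vdash Q$.

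  \paragraph{Case: $A = [d]B$ and $\lambda$ is $[d]_L^2$.}
  Here $Q = Q_0 \ext{\bar d} C$ has length $k$, and $\lambda$ gives
  $\vdash Q_0 + B^L$. As $S'$ has the same shape as $Q$, the rule $\rho$
  is $[d]_R^1$. Its left erased premiss is $S' +_{k-1} B^R$, so
  $\vdash Q +_{k-1} B^R$ by monotonicity. The induction hypothesis for
  $B$, applied to $Q_0 \sub Q$, gives $\vdash Q$. \qed
\end{proof}

For sequents $S$ and $T$ of equal shape, the \emph{merge} $S \oplus T$ is
their component-wise union.

\begin{theorem}[Cut elimination]\label{thm:cut}
  Let $S$ and $T$ be sequents of equal shape and of any length. From
  derivations of $S + A^R$ and $T + A^L$ one can construct a derivation
  of $S \oplus T$.
\end{theorem}

\begin{proof}
  By monotonicity, $(S \oplus T) + A^R$ and $(S \oplus T) + A^L$ are
  derivable. Apply Lem.~\ref{lem:cut}. The proofs of
  Lemmata~\ref{lem:mono}, \ref{lem:erase} and~\ref{lem:cut} are
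  recursions on derivations and formulae, so they provide the
  construction. \qed
\end{proof}

A derivation with several cuts is made cut-free by treating topmost cuts
one at a time.

\section{Application: The modal logic $\KB$}

About directions, the proofs of our lemmata and theorems used only that
$\bar{\bar d} = d$ and $R_{\bar d} = R_d^{-1}$. They never used
$\bar d \neq d$. So take a single direction $d = \bar d = {\fwd}$, with
box $\wbx$. Models are then the symmetric Kripke models, whose logic is
$\KB$. In Fig.~\ref{fig:rules}, the rule $\wbx_R^2$ now applies to
sequents with one component and $\wbx_R^1$ to all longer ones. Call the
resulting calculus $\LNS_\KB^+$. Omitting the left premiss of $\wbx_R^1$
gives the calculus $\LNS_\KB$ of~\cite{GL}.

\begin{theorem}
  Both $\LNS_\KB^+$ and $\LNS_\KB$ are sound and cut-free complete for
  $\KB$. Moreover, $\LNS_\KB^+$ has terminating proof-search with finite
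  counter-models, and syntactic cut-elimination.
\end{theorem}

\begin{proof}
  For $\LNS_\KB^+$, the proofs of Theorems~\ref{thm:sound},
  \ref{thm:term}, \ref{thm:complete} and~\ref{thm:cut} apply unchanged.
  For $\LNS_\KB$, soundness holds because the left premiss was not used
  in Thm.~\ref{thm:sound}, and completeness follows by deleting the
  subderivations of left premisses. \qed
\end{proof}

\section{Conclusion}

Restarts turn out to need very little separate treatment. In the
counter-model, maximality of the parent prevents them from adding
anything. In cut-elimination, a restart that deletes the traced formula
leaves nothing to erase, and a restart on the traced formula is matched by
the left premiss of $[d]_R^1$.

The erasure lemma depends only on the fact that premisses retain the
formulae of every component they keep. It should therefore be reusable
for the extensions by further frame conditions proposed in~\cite{GL},
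where the principal reductions would have to be checked anew. Our
termination argument uses the decrease of modal degree along a sequent,
so transitive logics would in addition call for some form of
loop-checking.

\end{document}
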